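\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[log-Sobolev with quadratic interactions: a short proof]{A short proof of the log-Sobolev inequality with quadratic interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a lattice spin system whose interaction-free one site measure $e^{-\phi(x)}dx/Z$ satisfies a log-Sobolev inequality. A theorem of Papageorgiou states that the Gibbs measure inherits the inequality when the interactions are weak and of quadratic growth. We give a short proof, in every lattice dimension, which rests on a single estimate for the effect of integrating out one spin.
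\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the logarithmic Sobolev inequality for systems of unbounded spins on $\Z^D$, $D\geq1$, with formal Hamiltonian
\[
\sum_i\phi(x_i)+\sum_{\{i,j\}:\,i\sim j}J_{ij}V(x_i,x_j).
\]
The main theorem of Papageorgiou \cite{Pa} says that the Gibbs measure satisfies the inequality if the phase measure
\[
\mu(dx)=\frac{e^{-\phi(x)}dx}{\int e^{-\phi(x)}dx}
\]
does, provided that $V$ and $\|\nabla V\|^2$ grow at most quadratically and the couplings $J_{ij}$ are small. Our purpose is to prove this theorem in a simpler way.

Earlier results on unbounded spins fall mainly into two groups. In the first, the phase is convex at infinity, and the inequality is obtained uniformly in the volume and the boundary conditions; see \cite{Z3}, \cite{Y}, \cite{B-H} and \cite{L}.

In the second, one assumes the inequality for the one site conditional measures, uniformly in the boundary conditions, together with bounds on the mixed second derivatives of the interaction; see \cite{O-R}, \cite{M} and \cite{I-P1}. Interactions of higher order are treated in \cite{I-P2} and \cite{K-P}, under hypotheses which still give a uniform one site spectral gap.

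In the setting of \cite{Pa} no such uniformity is available. The proof there follows the iterative method of Zegarlinski (\cite{Z1}, \cite{Z2}, \cite{G-Z}) and controls large spins by U-bounds, a tool due to Hebisch and Zegarlinski \cite{H-Z}. It uses a Poincar\'e inequality on balls, one sweeping out inequality for the conditional mean $\E^if$, and another for $(\E^if^2)^{1/2}$. Both are then extended to the even and odd sublattices by a case analysis, carried out on $\Z^2$. Spectral gap and log-Sobolev type inequalities are also needed, for one site and for a sublattice.

We keep from these works the iteration of conditional expectations, and from \cite{Pa} the one site U-bound and the use of Rothaus' lemma. Two changes replace the rest.

First, we compare $f$ with $(\E^if^2)^{1/2}$ instead of $\E^if$. The variance, the entropy and the error in the sweeping out inequality are then all controlled by the same weighted norm of the difference, and the U-bound estimates this norm by gradient terms plus a small multiple of itself. So one sweeping out inequality is enough. Since the variance is estimated directly from $\mu$, no geometry of the spin space enters.

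Second, we measure gradients near a site by an exponentially weighted supremum. An induction of a few lines shows that visiting every site once halves this supremum, much as in the usual proofs of Dobrushin's uniqueness theorem \cite{D}. This takes the place of all the sublattice inequalities and of the case analysis, and it gives uniqueness as well.

\section{General framework and main result}

We write $|i|$ for the $\ell^1$ norm on $\Z^D$, and $i\sim j$ when $|i-j|=1$. As in \cite{Pa}, the spin space $M$ is a nilpotent Lie group modelled on a Euclidean space, with invariant measure $dx$ and with the (sub)gradient $\nabla=(X^1,\dots,X^N)$ of a H\"ormander system of smooth vector fields. The distance $d(x)$ of $x$ from a fixed point satisfies $\|\nabla d\|\leq k_0$. The functions $d$ and $\phi$ are locally bounded (this is also used in \cite[Lemma 4.3]{Pa}), and derivatives are taken in the weak sense.

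For a probability measure $\pi$ and $F\geq0$ put $\Ent_\pi(F)=\pi(F\log F)-\pi F\log\pi F$. The log-Sobolev inequality for $\mu$ reads
\begin{equation}\label{LS}
\Ent_\mu(h^2)\leq c\,\mu\|\nabla h\|^2,\qquad h\in L^2(\mu).
\end{equation}
It does not matter whether this is required of smooth or of weakly differentiable $h$, since the former are dense among the latter by the Meyers--Serrin theorem for vector fields \cite{G-N}.

Each bond $\{i,j\}$, $i\sim j$, is counted once and carries the energy $J_{ij}V(x_i,x_j)$. The interactions are called \emph{quadratic} if, for some $k\geq1$,
\begin{equation}\label{quadratic}
\begin{gathered}
|V(x,y)|\leq kd^2(x)+kd^2(y),\qquad \|\nabla V(x,y)\|^2\leq kd^2(x)+kd^2(y),\\
|J_{ij}|\leq J,\qquad J_{ij}V\geq0,
\end{gathered}
\end{equation}
where the gradient acts on either spin. For finite $\Lambda\subset\Z^D$, the probability measure $\E^{\Lambda,\omega}$ fixes the spins outside $\Lambda$ to be those of $\omega$, and on $M^\Lambda$ it is proportional to
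\[
\exp\Big(-\sum_{\text{bonds }\{i,j\}\text{ meeting }\Lambda}J_{ij}V(x_i,x_j)\Big)\prod_{i\in\Lambda}\mu(dx_i).
\]
We often drop $\omega$, and we write $\E^i$ for $\E^{\{i\}}$. A Gibbs measure is a probability measure $\nu$ on $M^{\Z^D}$ with $\nu\E^\Lambda=\nu$ for all finite $\Lambda$. Under $\nu$, the operator $\E^\Lambda$ is the conditional expectation given the spins outside $\Lambda$. As in \cite{Pa}, we are given a Gibbs measure $\nu$, and it is \emph{tempered}:
\begin{equation}\label{tempered}
\sup_i\nu\big(d^2(x_i)\big)<\infty.
\end{equation}
This is the case $f=1$ of the standing hypothesis $\sup_i\nu(d^2(x_i)f^2)<\infty$ of \cite[Sections 2 and 3.1]{Pa}. Some condition of this kind is necessary; see Remark \ref{remark}.

For $f\in L^2(\nu)$ put
\[
e_j(f)=\nu\|\nabla_jf\|^2 .
\]
Here $\nabla_jf$ is the weak gradient in $x_j$, for almost every value of the other spins, and $e_j(f)=\infty$ if it does not exist. The density of $\E^{j,\omega}$ is locally bounded away from $0$ and $\infty$, so $\nabla_j$ is a closed operator. Hence $e_j$ is lower semicontinuous on $L^2(\nu)$.

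We can now state the result, which is \cite[Theorem 2.1]{Pa}.

\begin{thm}\label{theorem}
Let $\mu$ satisfy \eqref{LS} and let the interactions satisfy \eqref{quadratic}. If $J$ is small enough, then the tempered Gibbs measure $\nu$ is unique, and
\[
\Ent_\nu(f^2)\leq C\sum_{j\in\Z^D}\nu\|\nabla_jf\|^2\qquad\text{for all }f\in L^2(\nu).
\]
\end{thm}

From now on \eqref{LS}, \eqref{quadratic} and \eqref{tempered} are in force and $J\leq1$. The constants $C$ may change from line to line. They, and the required smallness of $J$, depend only on $k$, $D$ and the one site data $(\mu,\nabla,d)$.

As an example take $M=\R$, $\phi(x)=x^2$, $J_{ij}=J>0$ and
\[
V(x,y)=\sqrt{1+y^2}\,\sin^2x+\sqrt{1+x^2}\,\sin^2y .
\]
The theorem applies for small $J$. Yet as the neighbouring spins tend to infinity, $\E^{i,\omega}$ converges to a measure carried by $\pi\Z$ which charges each of its points. So the one site measures do not even have a uniform spectral gap.

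Call $f$ \emph{admissible} if it lies between two positive constants and $\sum_je_j(f)<\infty$. Define
\[
T_if=(\E^if^2)^{1/2},\qquad u_i(f)=\sup_j2^{-|i-j|}e_j(f).
\]
The theorem will follow from two propositions. The first describes one application of $T_i$.

\begin{prop}\label{step}
Let $J$ be small enough and let $f$ be admissible. For every site $i$,
\begin{equation}\label{cost}
\nu(f-T_if)^2+\nu\Ent_{\E^i}(f^2)\leq Cu_i(f),
\end{equation}
and
\begin{equation}\label{sweep}
e_i(T_if)=0,\qquad e_j(T_if)\leq e_j(f)+\frac{u_i(f)}{16D}\,\one_{j\sim i}\quad(j\neq i).
\end{equation}
In particular, $T_if$ is admissible.
\end{prop}

The second is obtained by iterating the first. Let $\T$ denote the tail $\sigma$-algebra.

\begin{prop}\label{iteration}
Let $J$ be small enough, let $f$ be admissible and put $F_\infty=\nu(f^2\,|\,\T)$. Then
\begin{equation}\label{LStail}
\Ent_\nu(f^2)\leq\Ent_\nu(F_\infty)+C\sum_je_j(f).
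\end{equation}
Moreover, if $|\psi|\leq1$ and $\psi$ depends only on the spins in a finite set $A$, then
\begin{equation}\label{cov}
\big|\nu\big(\psi\,(f^2-F_\infty)\big)\big|\leq C(\nu f^2)^{1/2}\sum_{i\in A}u_i(f)^{1/2}.
\end{equation}
\end{prop}

Section \ref{secU} draws from \eqref{LS} the inequalities we need. Propositions \ref{step} and \ref{iteration} are proved in Sections \ref{secSweep} and \ref{secLS}. In Section \ref{secMain} we use \eqref{cov} to show that $\T$ is trivial, which turns \eqref{LStail} into the theorem.

\section{One site inequalities and the U-bound}\label{secU}

We use three textbook facts; see \cite[Chapter 5]{B-G-L}. Inequality \eqref{LS} implies the spectral gap inequality $\Var_\mu(h)\leq\frac c2\mu\|\nabla h\|^2$. By Herbst's argument, \eqref{LS} and $\|\nabla d\|\leq k_0$ imply $\mu(e^{td^2})<\infty$ for some $t>0$. Finally, every probability measure $\pi$ satisfies the entropy inequality
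\begin{equation}\label{entropic}
\pi(Fv)\leq\Ent_\pi(F)+\pi(F)\log\pi(e^v),\qquad F\geq0 .
\end{equation}
Taking $F=h^2$ and $v=td^2$ gives
\begin{equation}\label{Umu}
\mu(d^2h^2)\leq C\mu h^2+C\mu\|\nabla h\|^2 .
\end{equation}

Put
\[
V^i=\sum_{j\sim i}J_{ij}V(x_i,x_j),\qquad W_i=1+\sum_{j:\,|j-i|\leq1}d^2(x_j).
\]
By \eqref{quadratic},
\begin{equation}\label{VW}
0\leq V^i\leq CJW_i,\qquad\|\nabla_jV^i\|^2\leq CJ^2W_i\,\one_{|j-i|\leq1}.
\end{equation}
We transfer the inequalities for $\mu$ to $\E^i$ by the standard substitution of perturbation theory (see \cite{A-S}). For the U-bound and the entropy this is done in \cite[Lemma 3.1 and Proposition 6.1]{Pa}. We note that it handles the variance too.

\begin{lem}\label{onesite}
Fix the spins other than $x_i$. Let $g$ be a bounded weakly differentiable function of $x_i$, and put $R=\E^i\|\nabla_ig\|^2+J\,\E^i(W_ig^2)$. Then
\begin{align}
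\E^i\big(d^2(x_i)g^2\big)&\leq C\,\E^ig^2+CR,\label{one1}\\
\Ent_{\E^i}(g^2)+\Var_{\E^i}(g)&\leq CR.\label{one2}
\end{align}
\end{lem}

\begin{proof}
In this proof $\mu$ integrates $x_i$. Let $r=e^{-V^i/2}/(\mu e^{-V^i})^{1/2}$, so that $\E^i=r^2\mu$. Since $V^i\geq0$, we have $r\geq e^{-V^i/2}$. The function $h=gr$ satisfies $\mu h^2=\E^ig^2$ and, by \eqref{VW},
\[
\mu\|\nabla h\|^2=\E^i\big\|\nabla_ig-\tfrac12g\nabla_iV^i\big\|^2\leq CR .
\]
Thus \eqref{Umu} gives \eqref{one1}, and \eqref{LS} gives
\[
\Ent_{\E^i}(g^2)=\Ent_\mu(h^2)-\E^i(g^2\log r^2)\leq c\,\mu\|\nabla h\|^2+\E^i(V^ig^2)\leq CR .
\]
For the variance, use $\mu r^2=1$ to get
\[
\mu(1-r)^2=2\mu(1-r)\leq2\mu(1-e^{-V^i/2})\leq\mu V^i\leq CJW_i .
\]
The last bound holds for every value of $x_i$, because $\mu W_i\leq(1+\mu d^2)W_i$. Since $(\mu h)^2\leq\E^ig^2$, the spectral gap inequality for $\mu$ yields
\[
\Var_{\E^i}(g)\leq\E^i(g-\mu h)^2=\mu(h-r\mu h)^2\leq2\Var_\mu(h)+2(\mu h)^2\mu(1-r)^2\leq CR.\qedhere
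\]
\end{proof}

The U-bound for the Gibbs measure follows by taking a supremum.

\begin{lem}\label{Ubound}
If $J$ is small enough, then for every bounded $g$ and every site $i$,
\[
\nu(W_ig^2)\leq C\nu g^2+Cu_i(g).
\]
\end{lem}

\begin{proof}
We may assume $u_i(g)<\infty$. Let $p_j=\nu(d^2(x_j)g^2)$ and $S=\sup_j2^{-|i-j|}p_j$, which is finite by \eqref{tempered}. Integrating \eqref{one1} at the site $j$ gives
\[
p_j\leq C\nu g^2+Ce_j(g)+CJ\sum_{l:\,|l-j|\leq1}p_l .
\]
Multiply by $2^{-|i-j|}$ and take the supremum over $j$ to obtain $S\leq C\nu g^2+Cu_i(g)+CJS$. For small $J$ the last term is absorbed on the left. It remains to note that $\nu(W_ig^2)\leq\nu g^2+(4D+1)S$.
\end{proof}

\section{The sweeping out inequality}\label{secSweep}

The next lemma allows us to centre a positive function at its $L^2$ norm. Its second part is Rothaus' lemma \cite{R}. That is often stated for centring at the mean, so we recall the proof.

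\begin{lem}\label{centre}
Let $\pi$ be a probability measure and let $f$ lie between two positive constants. Put $m=(\pi f^2)^{1/2}$ and $g=f-m$. Then
\[
\pi g^2\leq2\Var_\pi(g),\qquad\Ent_\pi(f^2)\leq\Ent_\pi(g^2)+2\pi g^2 .
\]
\end{lem}

\begin{proof}
Since $0\leq\pi f\leq m$,
\[
\pi g^2=2m(m-\pi f)\leq2(m+\pi f)(m-\pi f)=2\Var_\pi(g).
\]
For $0\leq t\leq1$ let $f_t=m+tg$, which is bounded away from $0$, and let $\Phi(t)=\Ent_\pi(f_t^2)$. Then $\Phi(0)=\Phi'(0)=0$ and, by \eqref{entropic},
\[
\Phi''(t)=2\pi\Big(g^2\log\frac{f_t^2}{\pi f_t^2}\Big)+4\pi g^2-4\frac{(\pi(f_tg))^2}{\pi f_t^2}\leq2\Ent_\pi(g^2)+4\pi g^2 .
\]
Taylor's formula for $\Phi(1)$ gives the second inequality.
\end{proof}

\subsection{Proof of Proposition \ref{step}}
Write
\[
m=T_if,\qquad g=f-m,\qquad u=u_i(f),\qquad Q=\nu(W_ig^2).
\]
Here $Q<\infty$, because $g$ is bounded. We estimate everything in terms of $u$ and $Q$, and then show that $Q\leq Cu$.

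\smallskip
\emph{Step 1: variance and entropy.} The function $m$ does not depend on $x_i$, so $e_i(m)=0$ and $\nabla_ig=\nabla_if$. Apply Lemma \ref{centre} with $\pi=\E^i$, then \eqref{one2}, and integrate with respect to $\nu$. As $e_i(f)\leq u$, we obtain
\begin{equation}\label{s1}
\nu g^2+\nu\Ent_{\E^i}(f^2)\leq Cu+CJQ .
\end{equation}

\emph{Step 2: gradients.} Let $j\neq i$. Differentiating $m^2=\int f^2e^{-V^i}\mu(dx_i)\big/\int e^{-V^i}\mu(dx_i)$ gives
\[
2m\nabla_jm=2\,\E^i(f\nabla_jf)-\E^i\big((f^2-m^2)\nabla_jV^i\big).
\]
This holds in the weak sense by Fubini's theorem. Indeed, by $e_j(f)<\infty$ and \eqref{VW}, the integral $\int(\|\nabla_jf\|+\|\nabla_jV^i\|)e^{-V^i}\mu(dx_i)$ is locally integrable in $x_j$ for almost every value of the remaining spins, and the denominator is locally bounded away from $0$.

Now $f^2-m^2=(f+m)g$, while $\E^if^2=m^2$ and $\E^i(f+m)^2\leq4m^2$. Applying the Cauchy--Schwarz inequality to both terms and dividing by $2m$, we get
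\[
\|\nabla_jm\|\leq\big(\E^i\|\nabla_jf\|^2\big)^{1/2}+\big(\E^i(g^2\|\nabla_jV^i\|^2)\big)^{1/2}.
\]
By the triangle inequality in $L^2(\nu)$ and \eqref{VW},
\begin{equation}\label{s2}
e_j(m)^{1/2}\leq e_j(f)^{1/2}+CJQ^{1/2}\,\one_{j\sim i}.
\end{equation}

\emph{Step 3: the bound on $Q$.} By \eqref{s2} we have $e_j(g)\leq2e_j(f)+2e_j(m)\leq6e_j(f)+CJ^2Q$ for all $j$. Hence $u_i(g)\leq6u+CJ^2Q$. Together with Lemma \ref{Ubound} and \eqref{s1}, this gives
\[
Q\leq C\nu g^2+Cu_i(g)\leq Cu+CJQ .
\]
So $Q\leq Cu$ for small $J$, and \eqref{s1} becomes \eqref{cost}. For $j\sim i$ we have $e_j(f)\leq2u$, so squaring \eqref{s2} gives $e_j(m)\leq e_j(f)+CJu\,\one_{j\sim i}$. This is \eqref{sweep} once $CJ\leq1/(16D)$. \qed

\section{A log-Sobolev type inequality}\label{secLS}

In this section we prove Proposition \ref{iteration}. To \emph{visit} the site $i$ means to replace the current function $h$ by $T_ih$. A \emph{sweep} visits all the even sites one at a time, and then all the odd sites. The order matters only for Step 1.

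\smallskip
\emph{Step 1: the sweeps converge.} Each $\E^i$ is an orthogonal projection in $L^2(\nu)$. Those at even sites commute, since no two even sites are neighbours. Their partial products therefore decrease strongly to the projection $\Pi_0$ onto the intersection of their ranges. In the same way the odd sites give a projection $\Pi_1$. So a sweep is well defined, and $n$ sweeps take $f$ to
\[
f_n=\big((\Pi_1\Pi_0)^nf^2\big)^{1/2}.
\]
All the functions met on the way lie between $\inf f$ and $\sup f$ and have the same $L^2(\nu)$ norm. In particular, whenever their squares converge in $L^2(\nu)$, so do the functions themselves, and the entropies of the squares converge too.

Von Neumann's theorem \cite{vN} states that, for any two orthogonal projections, $(\Pi_1\Pi_0)^n$ converges strongly to the projection onto the intersection of their ranges. Here the intersection consists of the functions fixed by every $\E^i$. As $\E^{\Lambda,\omega}$ is equivalent to a product measure, such a function is fixed by $\E^\Lambda$ for every finite $\Lambda$. The intersection is thus the space of tail measurable functions, and $f_n^2\to F_\infty$ in $L^2(\nu)$.

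\smallskip
\emph{Step 2: a sweep halves $u_i$.} Put $b_i=u_i(f)$. The definition gives
\begin{equation}\label{b}
e_j(f)\leq b_j\leq2^{|i-j|}b_i,\qquad\sum_ib_i\leq\sum_{i,j}2^{-|i-j|}e_j(f)=3^D\sum_je_j(f).
\end{equation}
We claim that throughout the first sweep the current function $h$ satisfies
\begin{equation}\label{invariant}
e_j(h)\leq\Big(\varepsilon_j+\frac{n_j}{4D}\Big)b_j\qquad\text{for all }j.
\end{equation}
Here $\varepsilon_j$ is $1$ before the visit to $j$ and $0$ after it, and $n_j\leq2D$ is the number of neighbours of $j$ already visited.

The claim is true at the start. Whenever it is true, \eqref{b} shows that $h$ is admissible and that $u_i(h)\leq2b_i$ for all $i$. By \eqref{sweep}, a visit to $i$ then sets $e_i$ to zero, adds at most $b_i/(8D)\leq b_j/(4D)$ to $e_j$ when $j\sim i$, and increases no other $e_j$. So each visit preserves \eqref{invariant}. So do the passages to the limit after the even and after the odd sites, by the lower semicontinuity of $e_j$. This proves the claim.

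At the end of the sweep $e_j(f_1)\leq b_j/2$ for all $j$, so $u_i(f_1)\leq b_i/2$ by \eqref{b}. Repeat the argument with $f_1,f_2,\dots$ in place of $f_0=f$. If $h_{n,i}$ denotes the function just before the visit to $i$ in the sweep that starts from $f_n$, we obtain
\begin{equation}\label{decay}
u_i(h_{n,i})\leq2u_i(f_n)\leq2^{1-n}b_i .
\end{equation}

\emph{Step 3: summing over the visits.} By \eqref{cost}, a visit to $i$ lowers the entropy by
\[
\Ent_\nu(h^2)-\Ent_\nu(\E^ih^2)=\nu\Ent_{\E^i}(h^2)\leq Cu_i(h).
\]
Add this over all visits. By Step 1 and \eqref{decay},
\[
\Ent_\nu(f^2)-\Ent_\nu(F_\infty)\leq C\sum_{n\geq0}\sum_i2^{1-n}b_i ,
\]
and \eqref{LStail} follows from \eqref{b}.

Similarly, a visit to $i\notin A$ does not change $\nu(\psi h^2)$. By the Cauchy--Schwarz inequality and \eqref{cost}, a visit to $i\in A$ changes it by at most
\[
\nu\big|h^2-(T_ih)^2\big|\leq2(\nu f^2)^{1/2}\big(\nu(h-T_ih)^2\big)^{1/2}\leq C(\nu f^2)^{1/2}u_i(h)^{1/2}.
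\]
Adding these bounds with the help of \eqref{decay} gives \eqref{cov}. \qed

\section{Uniqueness and proof of the main theorem}\label{secMain}

Let $\Lambda_L=\{j:|j|\leq L\}$, and let $\nu_L$ be the probability measure on $M^{\Z^D}$ proportional to
\[
\exp\Big(-\sum_{\text{bonds }\{i,j\}\subset\Lambda_L}J_{ij}V(x_i,x_j)\Big)\prod_{i\in\Z^D}\mu(dx_i).
\]
It is a Gibbs measure for the couplings $J_{ij}\one_{i,j\in\Lambda_L}$, which again satisfy \eqref{quadratic}. It has a bounded density with respect to the product measure. So it is tempered, and its tail is trivial by Kolmogorov's zero-one law. Proposition \ref{iteration} therefore applies to $\nu_L$, with $F_\infty=\nu_Lf^2$.

\begin{lem}\label{unique}
If $J$ is small enough, then $\nu$ is the only tempered Gibbs measure, and $\T$ is trivial under $\nu$.
\end{lem}

\begin{proof}
Let $|\psi|\leq1$ depend only on the spins in a finite set $A$, and let $\Lambda_L\supset A$. Fix $\omega$ and put
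\[
B=\sum_{j\in\Lambda_L,\ l\notin\Lambda_L,\ l\sim j}J_{jl}V(x_j,\omega_l),\qquad F=\frac{e^{-B}}{\nu_L(e^{-B})},\qquad f=(1+F)^{1/2}.
\]
The function $F$ is bounded, and it is the density of $\E^{\Lambda_L,\omega}$ with respect to $\nu_L$ on $M^{\Lambda_L}$. Also $\nu_Lf^2=2$ and $\|\nabla_jf\|^2\leq F\|\nabla_jB\|^2$. Hence, by \eqref{quadratic},
\[
\nu_L\|\nabla_jf\|^2\leq C\,\one_{|j|=L}\,\E^{\Lambda_L,\omega}W_j<\infty .
\]
So $f$ is admissible for $\nu_L$, and \eqref{cov} for $\nu_L$ gives
\[
\big|\E^{\Lambda_L,\omega}\psi-\nu_L\psi\big|^2=\big|\nu_L\big(\psi\,(f^2-2)\big)\big|^2\leq C_A\,2^{-L}\sum_{|j|=L}\E^{\Lambda_L,\omega}W_j ,
\]
where $C_A$ depends on $A$ but not on $L$ or $\omega$. Integrating in $\omega$ and using \eqref{tempered}, we find
\[
\nu\big|\E^{\Lambda_L}\psi-\nu_L\psi\big|^2\leq C_A\,2^{-L}(2L+1)^D\sup_j\nu W_j\longrightarrow0\qquad(L\to\infty).
\]
Since $\nu\E^{\Lambda_L}\psi=\nu\psi$, it follows that $\nu\psi=\lim_L\nu_L\psi$, and this determines $\nu$. It also follows that $\E^{\Lambda_L}\psi\to\nu\psi$ in $L^2(\nu)$. For $G\in\T$ we conclude that
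\[
\nu(\one_G\psi)=\lim_L\nu\big(\one_G\,\E^{\Lambda_L}\psi\big)=\nu(G)\,\nu\psi .
\]
Approximating $\one_G$ in $L^1(\nu)$ by such functions $\psi$ gives $\nu(G)=\nu(G)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{theorem}}
Lemma \ref{unique} gives uniqueness and shows that $F_\infty$ is constant. Thus \eqref{LStail} is the required inequality for admissible $f$. Now let $f\in L^2(\nu)$ be any function with $\sum_je_j(f)<\infty$. For $t>1$ the function $f^{(t)}=\min\{\max\{|f|,1/t\},t\}$ is admissible, and $e_j(f^{(t)})\leq e_j(f)$. As $t\to\infty$ it converges to $|f|$ pointwise and in $L^2(\nu)$, and Fatou's lemma completes the proof. \qed

\begin{rem}\label{remark}
Temperedness cannot simply be dropped. Take $D=1$, $M=\R$, $\phi(x)=x^2$, $V(x,y)=(x-y)^2$ and $J_{ij}=J>0$, and let $\lambda>1$ solve $\lambda+\lambda^{-1}=2+1/J$. Translating the stationary centred Gaussian Gibbs measure by $(\lambda^j)_{j\in\Z}$ gives a second Gibbs measure, and the average of the two is a third. Under the average, the variance of $\lambda^{-j}x_j$ tends to $1/4$ as $j\to+\infty$, while its gradient tends to $0$. So even the spectral gap inequality fails.

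On the other hand, for small $J$, condition \eqref{tempered} holds for every Gibbs measure under which $d(x_j)$ almost surely grows subexponentially in $|j|$. Indeed, the proof of Lemma \ref{Ubound}, with $g=1$ and with $\E^{\Lambda_L,\omega}$ in place of $\nu$, gives
\[
\E^{\Lambda_L,\omega}d^2(x_i)\leq C+C\sup_{l\notin\Lambda_L}2^{-|i-l|}d^2(\omega_l).
\]
The supremum tends to $0$ almost surely as $L\to\infty$. By dominated convergence, $\nu(\min\{d^2(x_i),t\})\leq C$ for every $t$.
\end{rem}

\begin{thebibliography}{B-G-L}

\bibitem[A-S]{A-S} S. Aida and I. Shigekawa, \emph{Logarithmic Sobolev inequalities and spectral gaps: perturbation theory}, J. Funct. Anal. 126 (1994), 448--475.

\bibitem[B-G-L]{B-G-L} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem[B-H]{B-H} T. Bodineau and B. Helffer, \emph{The log-Sobolev inequality for unbounded spin systems}, J. Funct. Anal. 166 (1999), 168--178.

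\bibitem[D]{D} R. L. Dobrushin, \emph{The description of a random field by means of conditional probabilities and conditions of its regularity}, Theory Probab. Appl. 13 (1968), 197--224.

\bibitem[G-N]{G-N} N. Garofalo and D.-M. Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. 49 (1996), 1081--1144.

\bibitem[G-Z]{G-Z} A. Guionnet and B. Zegarlinski, \emph{Lectures on logarithmic Sobolev inequalities}, S\'eminaire de Probabilit\'es XXXVI, Lecture Notes in Math. 1801, Springer, 2003, 1--134.

\bibitem[H-Z]{H-Z} W. Hebisch and B. Zegarlinski, \emph{Coercive inequalities on metric measure spaces}, J. Funct. Anal. 258 (2010), 814--851.

\bibitem[I-P1]{I-P1} J. Inglis and I. Papageorgiou, \emph{Logarithmic Sobolev inequalities for infinite dimensional H\"ormander type generators on the Heisenberg group}, Potential Anal. 31 (2009), 79--102.

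\bibitem[I-P2]{I-P2} J. Inglis and I. Papageorgiou, \emph{Log-Sobolev inequalities for infinite-dimensional Gibbs measures with non-quadratic interactions}, arXiv:1401.3219.

\bibitem[K-P]{K-P} T. Konstantopoulos and I. Papageorgiou, \emph{The log-Sobolev inequality for spin systems of higher order interactions}, arXiv:1906.11980.

\bibitem[L]{L} M. Ledoux, \emph{Logarithmic Sobolev inequalities for unbounded spin systems revisited}, S\'eminaire de Probabilit\'es XXXV, Lecture Notes in Math. 1755, Springer, 2001, 167--194.

\bibitem[M]{M} K. Marton, \emph{An inequality for relative entropy and logarithmic Sobolev inequalities in Euclidean spaces}, J. Funct. Anal. 264 (2013), 34--61.

\bibitem[O-R]{O-R} F. Otto and M. G. Reznikoff, \emph{A new criterion for the logarithmic Sobolev inequality and two applications}, J. Funct. Anal. 243 (2007), 121--157.

\bibitem[Pa]{Pa} I. Papageorgiou, \emph{The log-Sobolev inequality with quadratic interactions}, arXiv:1606.07034.

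\bibitem[R]{R} O. S. Rothaus, \emph{Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities}, J. Funct. Anal. 64 (1985), 296--313.

\bibitem[vN]{vN} J. von Neumann, \emph{Functional Operators II: The Geometry of Orthogonal Spaces}, Ann. of Math. Studies 22, Princeton University Press, 1950.

\bibitem[Y]{Y} N. Yoshida, \emph{The log-Sobolev inequality for weakly coupled lattice fields}, Probab. Theory Related Fields 115 (1999), 1--40.

\bibitem[Z1]{Z1} B. Zegarlinski, \emph{On log-Sobolev inequalities for infinite lattice systems}, Lett. Math. Phys. 20 (1990), 173--182.

\bibitem[Z2]{Z2} B. Zegarlinski, \emph{Dobrushin uniqueness theorem and logarithmic Sobolev inequalities}, J. Funct. Anal. 105 (1992), 77--111.

\bibitem[Z3]{Z3} B. Zegarlinski, \emph{The strong decay to equilibrium for the stochastic dynamics of unbounded spin systems on a lattice}, Comm. Math. Phys. 175 (1996), 401--432.

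\end{thebibliography}

\end{document}
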